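# The Kobayashi–Hitchin correspondence on arbitrary Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kobayashi–Hitchin correspondence for Higgs bundles on every noncompact Gauduchon manifold, assuming only that the background metric has integrable trace-free mean curvature. On a parabolic manifold, a Hermitian–Einstein metric asymptotic to the background metric exists if and only if the bundle is analytically polystable. On any other manifold it always exists. It is unique up to automorphisms. In the stable parabolic case it is continuous under every degeneration of the base that loses no mean curvature at infinity. As applications, we obtain the correspondence for all big classes on compact Kähler manifolds, and we show that singular Hermitian–Einstein metrics on non-Kähler normal varieties have square-integrable curvature, answering a question of C.-M. Pan.

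## 1. Introduction

Let $(M,\omega)$ be a connected noncompact Hermitian manifold of dimension $n$. Put $dV=\omega^n/n!$ and $P=i\Lambda\partial\bar\partial$. The metric is *Gauduchon* if $\partial\bar\partial\omega^{n-1}=0$. For a Hermitian metric $H$ on a Higgs bundle $(E,\theta)$ of rank $r$, put
$$\Phi(H)=i\Lambda\big(F_H+[\theta,\theta^{*H}]\big).$$
We call $H$ *Hermitian–Einstein* (HE) if the trace-free part $\Phi(H)^\perp$ vanishes. The problem is to decide when there is an HE metric that behaves at infinity like a given metric $K$.

### Previous results

Simpson [Si] proved that analytic stability suffices when $\Phi(K)$ is bounded and $M$ is Kähler, has finite volume, has a suitable exhaustion function and satisfies a global mean value inequality. Mochizuki [Mo] allowed infinite volume. He assumed $|\Phi(K)|\le C\varphi$ for an integrable weight $\varphi$ satisfying a global mean value inequality.

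These theorems were extended to Gauduchon manifolds in [ZZZ] and by C. Zhang and X. Zhang [ZZ]. The uniqueness theorem of [ZZ] needs further hypotheses, including $d\omega^{n-1}\in L^2$. Wu and Zhang [WZ] treated open subsets of compact manifolds with bounded $\Phi(K)^\perp$. For several classes of bases they also proved the converse and uniqueness, answering a question of Mochizuki in those cases. In a different regime, Ni and Ren [NR, Ni] obtained HE metrics without stability, from solutions of a Poisson equation.

The metrics arising from singular sheaves and singular spaces generally violate these hypotheses. They have been treated separately, using uniform Sobolev or Green function estimates for particular approximations [BS, Ch, CG+, Pa, Ji].

### The main theorem

A locally bounded function $u$ on $M$ is **negligible** if there is a smooth function $w>0$, defined outside a compact set, with
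$$Pw\le0\qquad\text{and}\qquad u/w\to0\ \text{ at infinity}.$$
Negligible functions form a vector space, and a function dominated in absolute value by a negligible one is negligible. Near a puncture of a Riemann surface, for example, $o(\log|z|)$ is negligible.

We call $M$ **parabolic** if constants are negligible. By Lemma 3.2, this is equivalent to the usual condition that bounded functions with $Pu\ge0$ are constant.

Two metrics are **asymptotic**, written $H\sim K$, if their pointwise distance $|\log(K^{-1}H)|_K$ is negligible. This is an equivalence relation.

Suppose $\Phi(K)^\perp\in L^1$. For a saturated Higgs subsheaf $S\subset E$ with $K$-orthogonal projection $\Pi$, put
$$d(S,K)=\int_M\Big(\operatorname{tr}\big(\Pi\,\Phi(K)^\perp\big)-|D''\Pi|^2\Big)dV\in[-\infty,\infty),\qquad D''=\bar\partial+\theta .$$
When $\Phi(K)\in L^1$, this is $\operatorname{rk}S$ times the difference of Simpson's analytic slopes of $S$ and $E$.

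We call $(E,\theta,K)$ **stable** if $d(S,K)<0$ whenever $0<\operatorname{rk}S<r$. We call it **polystable** if $E$ is a direct sum of Higgs subbundles $E_a$ with $d(E_a,K)=0$, such that $d(S,K)<0$ whenever $S\subset E_a$ and $0<\operatorname{rk}S<\operatorname{rk}E_a$.

**Theorem A.** *Let $(M,\omega)$ be any connected noncompact Gauduchon manifold. Let $(E,\theta)$ be a Higgs bundle with a smooth metric $K$ such that $\Phi(K)^\perp\in L^1$. Consider the problem*
$$\Phi(H)^\perp=0,\qquad \det H=\det K,\qquad H\sim K.\tag{$*$}$$

1. *If $M$ is not parabolic, $(*)$ has exactly one solution.*
2. *If $M$ is parabolic, $(*)$ has a solution if and only if $(E,\theta,K)$ is polystable. Any two solutions differ by an automorphism of $(E,\theta)$. In the stable case the solution is unique.*

The main content is part 2. Part 1 follows the argument of Ni and Ren once the potential theory is in place.

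Theorem A accounts for every HE metric on every noncompact Hermitian manifold. Indeed, $(*)$ depends only on the conformal class of $\omega$, and every conformal class contains a Gauduchon metric. For $n\geq2$ one takes $\rho^{1/(n-1)}\omega$, where $\rho>0$ solves $P^*\rho=0$; such a $\rho$ is a Harnack limit of normalized Dirichlet Green functions whose poles tend to infinity. Moreover, an asymptotic class containing an HE metric trivially contains a metric with $\Phi^\perp\in L^1$.

The relation $\sim$ cannot be replaced by mutual boundedness. On $\mathbb C$, take the trivial rank two bundle with $K=\operatorname{diag}(e^v,e^{-v})$ and $v=\log\log(e+|z|^2)$. The solutions of $(*)$ are constant matrices, and none is bounded relative to $K$.

### Continuity

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by connected smooth domains. An **approximation** of $(M,\omega,E,\theta,K)$ is a sequence of compact connected Gauduchon manifolds $(N_j,\omega_j)$, with or without boundary, carrying Higgs bundles with smooth metrics $K_j$, such that:

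* $N_j$ contains $\Omega_j$ as an open complex submanifold, and its bundle data restrict there to $(E,\theta,K)$;
* $\omega_j\to\omega$ in $C^\infty_{\rm loc}(M)$;
* $\int_{N_j}|\Phi_j(K_j)^\perp|\,dV_j\to\int_M|\Phi(K)^\perp|\,dV<\infty$.

Here $\Phi_j$, $P_j$ and $dV_j$ are formed with $\omega_j$.

**Theorem B.** *Let $M$ be parabolic and $(E,\theta,K)$ stable, and take any approximation. For large $j$ there are HE metrics $H_j$ on $N_j$ with $\det H_j=\det K_j$ and $H_j=K_j$ on $\partial N_j$. They converge in $C^\infty_{\rm loc}(M)$ to the solution of $(*)$.*

*Suppose moreover that $\partial N_j=\emptyset$ and*
$$\int_{N_j}\big(1+|\Phi_j(K_j)|\big)dV_j\to\int_M\big(1+|\Phi(K)|\big)dV<\infty.\tag{1.1}$$
*Then suitable conformal multiples $H_j'$ of $H_j$ satisfy $\Phi_j(H_j')=\lambda_j\mathrm{Id}$ with $\lambda_j$ constant, and converge in $C^\infty_{\rm loc}(M)$ to a metric asymptotic to $K$.*

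No uniform Sobolev, diameter or Green function bound is assumed.

### Two applications

Let $\alpha$ be a big class on a compact Kähler manifold $X$ of dimension $n\ge2$. Let $\langle\alpha^k\rangle$ be its positive products [BEGZ], and define slopes by $\mu(S)=c_1(S)\cdot\langle\alpha^{n-1}\rangle/\operatorname{rk}S$.

**Theorem C.** *Let $T\in\alpha$ be a closed positive current with minimal singularities that is a smooth Kähler form on a nonempty Zariski open set $U\subset\operatorname{Amp}(\alpha)$, $U\neq X$. Let $(E,\theta)$ be a Higgs bundle on $X$ with a smooth metric $K$. The following are equivalent.*

1. *Over $U$, $E$ is a direct sum of $\mu$-stable saturated Higgs subsheaves of $E$ of slope $\mu(E)$.*
2. *On $(U,T)$ there is a metric $H\sim K$ with $\Phi(H)=\lambda\,\mathrm{Id}$ for a constant $\lambda$.*

*If $(E,\theta)$ is $\mu$-stable, then $H$ is unique up to scale, its Hitchin–Simpson curvature $\mathbf F_H$ is in $L^2$, and*
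$$\int_U|\mathbf F_H^\perp|^2\,dV\le\frac{4\pi^2}{r\,(n-2)!}\big(2rc_2(E)-(r-1)c_1(E)^2\big)\cdot\langle\alpha^{n-2}\rangle.\tag{1.2}$$

Every big class contains a current with minimal singularities that is smooth and Kähler on all of $\operatorname{Amp}(\alpha)$; see §6. Hence a stable Higgs bundle for which the right side of (1.2) vanishes has projectively flat Hitchin–Simpson connection on $\operatorname{Amp}(\alpha)$.

The best previous result is Jinnouchi's [Ji]. It treats $\theta=0$, classes that are *nef* and big, and "adapted" currents, which satisfy a pointwise lower bound and an $L^p$ approximation condition. The Bogomolov–Gieseker inequality for big classes is due to [IJZ]. Its equality case is treated in [Ji] for classes having a bimeromorphic Zariski decomposition. Theorem C needs none of these restrictions.

Pan [Pa] constructed singular HE metrics on stable reflexive sheaves over compact normal Hermitian varieties. For $n\ge3$ he left open whether they are *admissible* in the sense of Bando–Siu, that is, whether their curvature is in $L^2$. The difficulty is that Chern–Weil theory gives no bound when $\partial\bar\partial\omega^{n-2}\ne0$.

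**Theorem D.** *On every compact normal Hermitian variety, the singular HE metric of a stable reflexive sheaf constructed in [Pa] has square-integrable curvature.*

### Method

As in [Ni, Mo, ZZ], we solve Dirichlet problems on an exhaustion. We do not seek a global $C^0$ estimate, which the example above rules out. A truncation argument in the style of [BG] shows that the logarithms of the eigenvalues of $h=K^{-1}H$ have locally bounded oscillation in $L^1$. Divergence therefore opens a spectral gap. For $t$ in the gap, an exact identity for the bounded operator $t(t+h)^{-1}$ produces a destabilizing projection, as in [UY]. Boundedness of this operator is what makes the $L^1$ hypothesis sufficient.

## 2. Standard facts

Norms are taken with respect to $K$ unless indicated otherwise, and $|\partial u|^2=i\Lambda(\partial u\wedge\bar\partial u)$. Write $h=K^{-1}H$ and $D'=\partial_K+\theta^{*K}$. The following pointwise formulas hold on any Hermitian manifold [Si, §3], [ZZ]:
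$$\Phi(H)-\Phi(K)=i\Lambda D''(h^{-1}D'h),\tag{2.1}$$
$$P\operatorname{tr}h=\operatorname{tr}\big(h(\Phi(K)-\Phi(H))\big)+|(D''h)h^{-1/2}|^2,\tag{2.2}$$
$$P\log\operatorname{tr}h\ge\operatorname{tr}\big(h(\Phi(K)-\Phi(H))\big)/\operatorname{tr}h.\tag{2.3}$$

A saturated Higgs subsheaf $S$ is a subbundle outside an analytic set of codimension at least two. There the Gauss–Codazzi formula reads
$$\Phi(K|_S)=\Pi\,\Phi(K)\,\Pi-Q,\qquad Q\ge0,\quad\operatorname{tr}Q=|D''\Pi|^2.\tag{2.4}$$

If $H$ is HE and $\det H=\det K$, then $\Phi(K)-\Phi(H)=\Phi(K)^\perp$. The function $u=\log(\operatorname{tr}h/r)$ then satisfies
$$Pu\ge-|\Phi(K)^\perp|,\qquad 0\le u\le|\log h|\le C_r(u+\sqrt u).\tag{2.5}$$
Since $Pw\le0$ implies $P\sqrt w\le0$, we have $H\sim K$ exactly when $u$ is negligible.

We use three known theorems.

**(F1) Compact existence.** On a compact connected Hermitian manifold with nonempty boundary, there is an HE metric $H$ with $\det H=\det K$ and with $H=K$ on the boundary [Do2], [ZZ, Corollary 2.2]. On a closed Gauduchon manifold, a stable Higgs bundle has an HE metric with $\det H=\det K$ [UY, LY, Si, LT].

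**(F2) Interior estimates.** A sequence of HE metrics with $\det h_j=1$ and $h_j$ locally uniformly bounded has a subsequence converging in $C^\infty_{\rm loc}$ [ZZ, §3]. The estimates depend only on local bounds for the data, so the base metrics may vary in a $C^\infty_{\rm loc}$-convergent sequence.

**(F3) Weakly holomorphic projections.** Let $q\in W^{1,2}_{\rm loc}$ satisfy $q=q^*=q^2$ and $(1-q)D''q=0$. Then $q$ is almost everywhere the projection onto a saturated Higgs subsheaf [UY], [Si, §5].

## 3. Potential theory

From now on $\omega$ is Gauduchon, so the formal adjoint $P^*$ annihilates constants. On a compact Gauduchon manifold $N$, Stokes' theorem gives
$$\int_NPu\,dV=\tfrac12\int_{\partial N}\partial_{\mathbf n}u\qquad\text{if }u|_{\partial N}=0,\tag{3.1}$$
where $\mathbf n$ is the outer normal.

Fix a small closed coordinate ball $B\subset\Omega_1$, and write $u_B$ for the mean of $u$ over $B$. Fix a smooth convex function $\chi$ with $\chi(x)=0$ for $x\le\frac12$ and $\chi(x)=x-1$ for $x\ge2$. Put $\chi_j(x)=\chi(jx)/j$.

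**Lemma 3.1.** *Let $V\Subset M$ be a connected smooth domain containing $B$. Let $(N,\omega')$ be a compact Gauduchon manifold containing $V$, with $\frac12\omega\le\omega'\le2\omega$ on $V$. If $u\in C^\infty(N)$ vanishes on $\partial N$, then*
$$\|u-u_B\|_{L^1(V)}\le C_V\|P'u\|_{L^1(N,\omega')},$$
*where $C_V$ does not depend on $(N,\omega')$.*

*Proof.* By scaling, assume $\|P'u\|_{L^1}\le1$. If $G(0)=G'(0)=0$, then (3.1) applied to $G(u)$ gives
$$\int_NG''(u)|\partial u|^2=-\int_NG'(u)P'u.$$
Let $G''\ge0$ increase to the indicator function of an interval $(a,b)$. Then $|G'|\le b-a$, so
$$\int_{\{a<u<b\}}|\partial u|^2\le b-a.$$

Let $m$ be a median of $u$ on $V$. Apply the Sobolev–Poincaré inequality on $V$, with an exponent $2\kappa>2$, to the truncation of $u-m$ at $\pm L$. This gives
$$L^2\operatorname{vol}\big(V\cap\{|u-m|\ge L\}\big)^{1/\kappa}\le CL.$$
The volume is thus at most $CL^{-\kappa}$, which is integrable at $L=\infty$. So $\|u-m\|_{L^1(V)}\le C$, and consequently $|u_B-m|\le C$. ∎

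**Lemma 3.2.** *Let $f>0$ be smooth and integrable.*

1. *There is a negligible $p\ge0$, vanishing on $B$ and smooth on $\overline{M\setminus B}$, with $Pp=-f$ on $M\setminus B$.*
2. *If $M$ is not parabolic, there is a smooth negligible $\hat p>0$ with $P\hat p=-f$ on $M$.*
3. *A smooth negligible $u\ge0$ with $Pu\ge0$ is constant.*

*Proof.* We first establish a criterion. Suppose $u>0$ and $Pu\le0$ on $M\setminus B$. Suppose $u$ is the locally uniform limit of functions $u_j$ on $\overline\Omega_j\setminus B$ with
$$0\le u_j\le u,\qquad Pu_j=Pu,\qquad u_j|_{\partial\Omega_j}=0.$$
Then $u$ is negligible.

To see this, extend $\chi_j(u_j)$ by zero and put $w_j=u-\chi_j(u_j)\ge0$. This function is smooth on $M\setminus B$, equals $u$ outside $\Omega_j$, and satisfies
$$Pw_j=(1-\chi_j'(u_j))Pu-\chi_j''(u_j)|\partial u_j|^2\le0.$$
On each compact subset of $M\setminus B$, for large $j$, the function $w_j=u-u_j+1/j$ is $P$-harmonic and tends to zero. For a sparse subsequence, $w=\sum_kw_{j_k}$ therefore converges smoothly. It satisfies $Pw\le0$, and $w\ge ku$ outside $\Omega_{j_k}$. This proves the criterion.

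(1) Solve $Pp_j=-f$ on $\Omega_j\setminus B$ with zero boundary values. The $p_j$ increase with $j$. The proof of Lemma 3.1 applies to their extensions by zero, so they are bounded in $L^1_{\rm loc}$. By Harnack's theorem and elliptic estimates they converge to a solution $p$, and the criterion applies.

(2) Solve $P\hat p_j=-f$ on $\Omega_j$ with zero boundary values, and put $m_j=\max_B\hat p_j$. By Lemma 3.1 and interior estimates, $\hat p_j-m_j$ is locally uniformly bounded. If $m_j$ is bounded, the increasing limit $\hat p$ exists and the criterion applies.

Suppose instead that $m_j\to\infty$. Let $e_j$ be $P$-harmonic on $\Omega_j\setminus B$, equal to $1$ on $\partial B$ and to $0$ on $\partial\Omega_j$. The maximum principle gives $\hat p_j\le m_je_j+p$. Dividing by $m_j$ shows that $e_j\to1$ locally uniformly. The criterion with $u=1$ shows that $M$ is parabolic, a contradiction.

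(3) Choose $w$ as in the definition of negligibility, and $l$ so large that $w$ is defined on $M\setminus\Omega_l$. For every $\varepsilon>0$ the maximum principle gives $u\le\max_{\overline\Omega_l}u+\varepsilon w$ there. So $u$ attains its maximum and is constant. ∎

If $M$ is not parabolic, $e^{-\hat p}$ is bounded and $Pe^{-\hat p}>0$. Together with part 3, this gives the characterization of parabolicity stated in §1.

The next lemma says that on a parabolic manifold, negligible means having no flux at infinity.

**Lemma 3.3.** *Let $M$ be parabolic.*

1. *Let $v$ be negligible and smooth outside an analytic set $Z$ of codimension at least two. If the negative part of $Pv$ is integrable on $M\setminus Z$, then $Pv\in L^1$ and $\int Pv\,dV=0$.*
2. *If $v\ge0$ is smooth, $Pv\in L^1$ and $\int Pv\,dV\le0$, then $v$ is negligible.*
3. *If $g$ is smooth and integrable with $\int g\,dV=0$, then $Pv=g$ has a negligible solution, unique up to a constant.*

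*Proof.* (1) Choose a smooth $w>0$ on $M$ with $(1+|v|)/w\to0$ at infinity and with $(Pw)^+$ compactly supported. For $\varepsilon,L>0$, the function $y=\chi(v-\varepsilon w+L)$ is bounded and compactly supported. Outside $Z$,
$$Py\ge\chi'(v-\varepsilon w+L)\,Pv-\varepsilon(Pw)^+.$$

The $\tau$-neighbourhood of $Z$ locally has volume $O(\tau^4)$. So there are cutoffs $0\le\zeta_\tau\le1$, vanishing near $Z$ and tending to $1$ off $Z$, whose first and second derivatives tend to zero in $L^1(\operatorname{supp}y)$. Then $\int\zeta_\tau Py=\int yP^*\zeta_\tau\to0$. Fatou's lemma gives
$$\int\chi'(v-\varepsilon w+L)\,Pv\le\varepsilon\int(Pw)^+.$$
Let $\varepsilon\to0$ and then $L\to\infty$. Fatou's lemma gives $\int Pv\le0$, so $Pv\in L^1$. Now apply the same argument to $-v$.

(2) Take $p$ from Lemma 3.2(1) with $f\ge|Pv|$. Let $k_j\geq0$ be $P$-harmonic on $\Omega_j\setminus B$, equal to $0$ on $\partial B$ and to $v$ on $\partial\Omega_j$. The maximum principle gives
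$$|v-k_j|\le\max_Bv+p.$$
A subsequence converges to a $P$-harmonic function $k\ge0$ vanishing on $\partial B$. Extend $k$ by zero on $B$. Then $v-k$ is negligible.

Suppose $k\not\equiv0$. For large $l$, the smooth function $\chi_l(k)$ satisfies $P\chi_l(k)=\chi_l''(k)|\partial k|^2\ge0$, and this is not identically zero. The function $\chi_l(k)-v$ is negligible, so part 1 gives
$$0<\int P\chi_l(k)=\int Pv\le0.$$
This contradiction shows that $k=0$.

(3) Solve $Pv_j=g$ on $\Omega_j$ with zero boundary values. By Lemma 3.1, a subsequence of $v_j-(v_j)_B$ converges smoothly to a solution $v$. After passing to a further subsequence and possibly replacing $g$ by $-g$, we may assume $(v_j)_B\ge0$.

Take $p$ from Lemma 3.2(1) with $f\ge|g|$. The maximum principle gives $v_j-(v_j)_B\le C+p$, so $v\le C+p$. Let $\tilde p$ be smooth on $M$ and equal to $p$ outside a compact set. For large $C'$, the function $C'+\tilde p-v$ is nonnegative, and $\int P(C'+\tilde p-v)=0$ by part 1. By part 2 it is negligible, and hence so is $v$.

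For uniqueness, let $v$ be negligible with $Pv=0$, and apply Lemma 3.2(3) to $\sqrt{1+v^2}$. ∎

## 4. Uniqueness, necessity and the nonparabolic case

**Uniqueness.** Let $H_1,H_2$ solve $(*)$ and put $h=H_1^{-1}H_2$. By (2.5) and Lemma 3.2(3), $u=\log(\operatorname{tr}h/r)$ is constant.

If $M$ is not parabolic, a negligible constant is zero, so $h=1$. In general, (2.2) gives $D''h=0$. Since $h$ is $H_1$-self-adjoint, it is parallel and commutes with $\theta$. So $h^{1/2}$ is an automorphism of $(E,\theta)$ that pulls $H_1$ back to $H_2$.

**Existence when $M$ is not parabolic.** Let $H_j$ be the Dirichlet solution on $\overline\Omega_j$ from (F1). Take $\hat p$ from Lemma 3.2(2) with $f\ge|\Phi(K)^\perp|$. By (2.5) and the maximum principle,
$$\log(\operatorname{tr}h_j/r)\le\hat p.$$
By (F2), a subsequence converges to a solution of $(*)$. This proves Theorem A(1).

**Necessity of polystability.** Let $M$ be parabolic and let $H$ solve $(*)$. Let $S$ be a saturated Higgs subsheaf, with orthogonal projections $\Pi_K$ and $\Pi_H$. We claim that
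$$d(S,K)=-\int_M|D''\Pi_H|_H^2\,dV=d(S,H).\tag{4.1}$$

The function $v=\log(\det H|_S/\det K|_S)$ satisfies $|v|\le r|\log h|$, so it is negligible. By (2.4),
$$Pv=\operatorname{tr}\big(\Pi_K\Phi(K)^\perp\big)-|D''\Pi_K|_K^2+|D''\Pi_H|_H^2.$$
If either of the last two terms is integrable, Lemma 3.3(1), applied to $v$ or $-v$, gives (4.1). Otherwise both sides equal $-\infty$.

Thus $d(S,K)\le0$, with equality exactly when $D''\Pi_H=0$. In that case $\Pi_H$ extends holomorphically across the singular set, and it splits $(E,\theta)$ orthogonally for $H$. An $H$-orthogonal Higgs decomposition with the largest number of summands therefore shows that $(E,\theta,K)$ is polystable.

In the stable case there is no nontrivial splitting of this kind. The parallel endomorphism $H_1^{-1}H_2$ is then scalar, so $H_1=H_2$.

Formula (4.1) also answers Mochizuki's question [Mo, §2.4.4], whether stability for $K$ implies stability for $H$, on every parabolic manifold.

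## 5. Existence and continuity

### The resolvent identity

**Lemma 5.1.** *Let $H,K$ be any two metrics and let $t>0$ be a constant. Put*
$$q=t(t+h)^{-1},\qquad A=q^{-1/2}(D''q)(1-q)^{-1/2}.$$
*Then*
$$\operatorname{tr}\big((1-q)(\Phi(H)-\Phi(K))\big)=|A|^2-P\log\det(t+h).\tag{5.1}$$
*If $H$ is an HE metric as in (F1) on a compact Gauduchon manifold $N$, then*
$$\int_N|A|^2\,dV=\int_N\operatorname{tr}\big(q\,\Phi(K)^\perp\big)dV.\tag{5.2}$$

*Proof.* For (5.1) we may rescale $H$ and assume $t=1$. Then $h=q^{-1}-1$, so
$$h^{-1}D'h=-(1-q)^{-1}(D'q)q^{-1},\qquad\operatorname{tr}\big((1-q)h^{-1}D'h\big)=\partial\log\det(1+h).$$
The Leibniz rule gives
$$\operatorname{tr}\big((1-q)D''(h^{-1}D'h)\big)=\bar\partial\partial\log\det(1+h)-\operatorname{tr}(A\wedge A'),$$
where $A'=(1-q)^{-1/2}(D'q)q^{-1/2}$.

We have $(\bar\partial q)^*=\partial_Kq$ and $[\theta,q]^*=-[\theta^*,q]$. Hence $A'=(A^{0,1})^*-(A^{1,0})^*$, and $-i\Lambda\operatorname{tr}(A\wedge A')=|A|^2$. Now (2.1) gives (5.1).

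For $H$ as in (F1), the left side of (5.1) equals $\operatorname{tr}(q\Phi(K)^\perp)$. At boundary points $h=1$, so there
$$d\log\det(t+h)=\frac{\operatorname{tr}dh}{1+t}=\frac{d\log\det h}{1+t}=0.$$
By (3.1), the last term of (5.1) integrates to zero. ∎

### Proof of Theorem B

Put $f_j=|\Phi_j(K_j)^\perp|$ and $f=|\Phi(K)^\perp|$. Local convergence and convergence of the total masses give
$$\lim_{l\to\infty}\limsup_{j\to\infty}\int_{N_j\setminus\Omega_l}f_j\,dV_j=0.\tag{5.3}$$

**Step 1: a consequence of stability.** No subsequence of the $N_j$ carries self-adjoint $W^{1,2}$ endomorphisms $0\le q_j\le1$ and forms $A_j$ such that:

* $D''q_j=q_j^{1/2}A_j(1-q_j)^{1/2}$;
* $\int_{N_j}|A_j|^2dV_j\le\int_{N_j}\operatorname{tr}(q_j\Phi_j(K_j)^\perp)dV_j$;
* $q_j(1-q_j)\to0$ and $\operatorname{tr}q_j\to m$ locally in measure on $M$, where $0<m<r$.

Suppose such data exist. The $A_j$ are bounded in $L^2$. Since $q_j$ is self-adjoint, it is bounded in $W^{1,2}_{\rm loc}(M)$. Pass to a subsequence such that $q_j\to q$ almost everywhere and weakly in $W^{1,2}_{\rm loc}$, and $A_j\to A$ weakly in $L^2_{\rm loc}$.

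Then $q$ is a projection of rank $m$, and $D''q=qA(1-q)$. By (F3), $q$ defines a saturated Higgs subsheaf $S$. Lower semicontinuity, the bound $0\le q_j\le1$ and (5.3) give
$$\int_M|D''q|^2\le\int_M|A|^2\le\int_M\operatorname{tr}\big(q\,\Phi(K)^\perp\big).$$
So $d(S,K)\ge0$, contradicting stability.

**Step 2: the metrics $H_j$ exist.** If $N_j$ has boundary, use (F1). If infinitely many closed $N_j$ carried nonstable bundles, we could choose destabilizing subsheaves of a fixed rank. Their projections $q_j$, with $A_j=D''q_j$, would contradict Step 1. So (F1) applies for all large $j$.

**Step 3: the eigenvalues have bounded oscillation.** Let $\ell_{j,1}\ge\dots\ge\ell_{j,r}$ be the eigenvalues of $\log h_j$. Their sum is zero. For $1\le k\le r$, put
$$u_{j,k}=\log\Big(\operatorname{tr}{\textstyle\bigwedge^k}h_j\Big/\tbinom rk\Big).$$
This function is nonnegative by the arithmetic–geometric mean inequality, and it vanishes on $\partial N_j$. Apply (2.3) to $\bigwedge^kE$ and use (3.1). We get
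$$P_ju_{j,k}\ge-kf_j,\qquad\int_{N_j}P_ju_{j,k}\,dV_j\le0.\tag{5.4}$$
Hence $\|P_ju_{j,k}\|_{L^1}\le2k\|f_j\|_{L^1}\le C$. By Lemma 3.1, $u_{j,k}-(u_{j,k})_B$ is bounded in $L^1_{\rm loc}(M)$.

Also $|u_{j,k}-(\ell_{j,1}+\dots+\ell_{j,k})|\le\log\binom rk$. With $c_{j,k}=(\ell_{j,k})_B$, it follows that
$$\ell_{j,k}-c_{j,k}\ \text{ is bounded in }L^1_{\rm loc}(M).\tag{5.5}$$

**Step 4: the constants $c_{j,k}$ are bounded.** They decrease in $k$ and sum to zero. If they were unbounded, then along a subsequence $c_{j,k}-c_{j,k+1}\to\infty$ for some fixed $k$. Put
$$\log t_j=\tfrac12(c_{j,k}+c_{j,k+1}),\qquad q_j=t_j(t_j+h_j)^{-1}.$$
By (5.5), $k$ eigenvalues of $q_j$ tend to $0$ and the other $r-k$ tend to $1$, locally in measure. Together with (5.2), this contradicts Step 1.

**Step 5: the limit.** The functions $u_{j,1}$ are now bounded in $L^1_{\rm loc}$. By (5.4) and the local mean value inequality, they are locally uniformly bounded. By (F2), every subsequence of $H_j$ has a further subsequence converging smoothly to an HE metric $H$ with $\det H=\det K$.

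Let $u=\log(\operatorname{tr}h/r)$. Apply Fatou's lemma to $P_ju_{j,1}+f_j\ge0$ and use (5.4):
$$\int_M(Pu+f)\,dV\le\lim_j\int_{N_j}f_j\,dV_j=\int_Mf\,dV.$$
So $Pu\in L^1$ and $\int Pu\le0$. By Lemma 3.3(2), $u$ is negligible, and $H$ solves $(*)$. By uniqueness, the whole sequence converges.

**Step 6: constant Einstein factor.** Assume $\partial N_j=\emptyset$ and (1.1). Let $\lambda_j$ be the mean of $\frac1r\operatorname{tr}\Phi_j(K_j)$ over $N_j$, and put $g_j=\frac1r\operatorname{tr}\Phi_j(K_j)-\lambda_j$. By (1.1), the $\lambda_j$ converge, $g_j$ converges locally smoothly to a function $g$, and $\|g_j\|_{L^1}\to\|g\|_{L^1}$.

Solve $P_jv_j=g_j$ with $(v_j)_B=0$. By Lemma 3.1, the $v_j$ subconverge smoothly to a solution of $Pv=g$. We have
$$P_j\sqrt{1+v_j^2}\ge-|g_j|,\qquad\int_{N_j}P_j\sqrt{1+v_j^2}\,dV_j=0.$$
The argument of Step 5 shows that $v$ is negligible. It is therefore unique, and the whole sequence converges. Take $H_j'=e^{v_j}H_j$. ∎

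### End of the proof of Theorem A

In the stable case, apply Theorem B to $N_j=\overline\Omega_j$; its proof constructs the solution.

Now let $E=\bigoplus_{a=1}^mE_a$ be polystable. Put $K_a=K|_{E_a}$ and define the functions
$$\lambda=\frac{\operatorname{tr}\Phi(K)}r,\qquad\lambda_a=\frac{\operatorname{tr}\Phi(K_a)}{\operatorname{rk}E_a}.$$
Since $d(E_a,K)=0$, formula (2.4) shows that $\Phi(K_a)-\lambda\,\mathrm{Id}\in L^1$ and $\int(\lambda_a-\lambda)=0$. Hence $d(S,K_a)=d(S,K)$ for $S\subset E_a$, and $(E_a,\theta,K_a)$ is stable.

Let $H_a\sim K_a$ be its solution. By Lemma 3.3(3), choose a negligible $v_a$ with $Pv_a=\lambda_a-\lambda$. Then $H=\bigoplus e^{v_a}H_a$ satisfies $\Phi(H)=\lambda\,\mathrm{Id}$ and is asymptotic to $K'=\bigoplus K_a$.

It remains to show that $K'\sim K$. The function $v=\log(\det K'/\det K)$ is nonnegative by Fischer's inequality. Also $Pv\in L^1$, and
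$$\int Pv\,dV=-\sum_ad(E_a,K)=0.$$
By Lemma 3.3(2), $v$ is negligible. Since $K\le mK'$, the eigenvalues of $K^{-1}K'$ are at least $1/m$. Their product is $e^v$, so $|\log K^{-1}K'|\le C(1+v)$. Thus $H\sim K'\sim K$, and $(\det K/\det H)^{1/r}H$ solves $(*)$. ∎

**Remark.** This contains the theorem of [ZZ]. Assumption 1 there forces $M$ to be parabolic. For the Dirichlet solutions it gives $\sup u_{j,1}\le C+C\int u_{j,1}\varphi\,dV$ with $\varphi\in L^1$. Our local bound lets us absorb the tail of this integral, so $h$ is bounded. Then (2.2) and Lemma 3.3(1) give $D''h\in L^2$. The additional hypotheses used for uniqueness in [Mo] and [ZZ] are unnecessary.

## 6. Big classes

Write $dd^c=i\partial\bar\partial$. If $U$ is Zariski open and dense in a compact complex manifold $Y$, there is a quasi-plurisubharmonic function $\psi<0$ that is smooth on $U$ and tends to $-\infty$ along $Y\setminus U$ [DP, Lemma 2.1].

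**Lemma 6.1.** *Let $\omega_Y$ be a Hermitian metric on $Y$, and let $\omega$ be a Gauduchon metric on $U\ne Y$ with $\int_U\omega_Y\wedge\omega^{n-1}<\infty$. Then $(U,\omega)$ is parabolic, and $\Phi(K)\in L^1(U,\omega)$ for every smooth metric $K$ on a Higgs bundle over $Y$.*

*Proof.* The function $\Lambda\omega_Y$ is integrable. We have $|\Phi(K)|\le C\Lambda\omega_Y$ and $P(-\psi)\le C\Lambda\omega_Y$. Take $p$ from Lemma 3.2(1) with $f\ge C\Lambda\omega_Y$. Then $w=p-\psi$ tends to infinity and satisfies $Pw\le0$ outside $B$. ∎

We also use the following gluing construction.

**(G)** Let $\eta_0$ and $\eta_1=\eta_0+dd^cg$ be Kähler forms on $U$, with $g\to-\infty$ at infinity. Then
$$\eta_0+dd^c\chi(g+R)=(1-\chi')\eta_0+\chi'\eta_1+\chi''\,i\partial g\wedge\bar\partial g$$
is Kähler. It equals $\eta_0$ outside a compact set, and it equals $\eta_1$ on any prescribed compact set when $R$ is large.

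### Proof of Theorem C

Write $T=\vartheta+dd^c\varphi$ with $\vartheta$ smooth. The extension by zero of $T^k|_U$ represents $\langle\alpha^k\rangle$ [BEGZ]. In particular, Lemma 6.1 applies to $(U,T)$, and the volume is finite.

By [Bo, Theorem 3.17], there is a current $T_0=\vartheta+dd^c\varphi_0\ge2\omega_X$ that is smooth on $\operatorname{Amp}(\alpha)$, for some Kähler form $\omega_X$. Scale $\psi$ so that $dd^c\psi\ge-\omega_X$, and put $T_1=T_0+dd^c\psi\ge\omega_X$. Since $T$ has minimal singularities, $\varphi_0+\psi-\varphi\to-\infty$ along $X\setminus U$.

**Step 1: subsheaves of finite degree extend to $X$.** Let $S\subset E|_U$ be a saturated Higgs subsheaf with $d(S,K)>-\infty$. For large $C$, put
$$\gamma=C\omega_X-i\operatorname{tr}F_{K|_S}.$$
By Gauss–Codazzi, $\gamma\ge0$, $\Lambda_{\omega_X}\gamma\ge|\bar\partial\Pi|^2_{\omega_X}$, and $\int_U\gamma\wedge T^{n-1}<\infty$.

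Locally, $-i\operatorname{tr}F_{K|_S}=dd^c\log|\xi|_K^2$ for a holomorphic section $\xi$ of $\bigwedge^{\operatorname{rk}S}E$ whose zero set has codimension at least two. Thus $\gamma$ is a closed positive current on $U$, with no mass on that zero set.

Apply (G) to $T$ and $T_1$, obtaining forms $T_R$. Their potentials relative to $T$ have compact support, so Stokes' theorem gives $\int\gamma\wedge T_R^{n-1}=\int\gamma\wedge T^{n-1}$. Letting $R\to\infty$ yields
$$\int_U\gamma\wedge\omega_X^{n-1}\le\int_U\gamma\wedge T_1^{n-1}\le\int_U\gamma\wedge T^{n-1}<\infty.$$
Analytic sets have zero capacity, so $\Pi\in W^{1,2}(X)$. By (F3), $S$ extends to a saturated Higgs subsheaf on $X$.

**Step 2: analytic and algebraic slopes agree.** Let $S\subset E$ be a saturated Higgs subsheaf on $X$. Choose a modification $\nu:Y\to X$, with $Y$ Kähler, on which $S$ induces a subbundle $S'\subset\nu^*E$. Since $\nu^*T$ has minimal singularities,
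$$\int_U\frac i{2\pi}\operatorname{tr}F_{K|_S}\wedge T^{n-1}=c_1(S')\cdot\langle(\nu^*\alpha)^{n-1}\rangle.$$
The class $c_1(S')-\nu^*c_1(S)$ is a combination of exceptional prime divisors $D$.

We use the orthogonality relation $\langle\beta^{n-1}\rangle\cdot\beta=\langle\beta^n\rangle$ for big classes $\beta$. It is due to Witt Nyström [WN] on projective manifolds and to Tosatti [To] on Kähler manifolds. The classes $\nu^*\alpha$ and $\nu^*\alpha+[D]$ have the same positive products. Applying the relation to both gives $D\cdot\langle(\nu^*\alpha)^{n-1}\rangle=0$. Therefore
$$d(S,K)=\frac{2\pi\operatorname{rk}S}{(n-1)!}\big(\mu(S)-\mu(E)\big).$$

By Steps 1 and 2, $\mu$-stability is analytic stability, and condition 1 of Theorem C is analytic polystability. The equivalence and the uniqueness now follow from Theorem A, with Lemma 3.3 adjusting the determinant.

**Step 3: a compact approximation.** Fix $0<\tau<1$. Apply Demailly's regularization [De] to the Kähler current $(1-\tau)T+\tau T_0$. It gives a positive current $\vartheta+dd^c\sigma$ with analytic singularities and
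$$\sigma\ge(1-\tau)\varphi+\tau\varphi_0.$$
Resolve these singularities by a Kähler modification $\nu:(Y,\omega_Y)\to X$ that is an isomorphism over $U$. Then $\nu^*(\vartheta+dd^c\sigma)=\beta+[D]$, where $D$ is an effective real divisor outside $U$ and $\beta\ge0$ has bounded potentials. The class of $\beta$ is nef. By [BEGZ, Theorem 1.16],
$$\int_Y\beta^k\wedge\nu^*\omega_X^{n-k}\le\int_UT^k\wedge\omega_X^{n-k}\qquad(0\le k\le n).\tag{6.1}$$

Choose a Kähler form $\beta_\varepsilon$ in the class of $\beta+\varepsilon\omega_Y$. On $U$,
$$(1-\tau)T+\tau T_1+\varepsilon\omega_Y=\beta_\varepsilon+dd^cg,$$
where $g$ is smooth and $g\le\tau\psi+C$. By (G), there is a Kähler form on $Y$, cohomologous to $\beta_\varepsilon$, that equals the left side on any prescribed compact subset of $U$.

Take $\tau=1/j$, and then take $\varepsilon$ sufficiently small. We obtain compact Kähler manifolds $(Y_j,\omega_j)$ with $\omega_j\to T$ in $C^\infty_{\rm loc}(U)$ and
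$$\int_{Y_j}\omega_j^k\wedge\nu_j^*\omega_X^{n-k}\to\int_UT^k\wedge\omega_X^{n-k}\qquad(0\le k\le n).\tag{6.2}$$
The upper bound in (6.2) comes from (6.1), and the lower bound from Fatou's lemma.

So these measures lose no mass at infinity, and neither do measures dominated by constant multiples of them. Taking $k=n-1$ and $k=n$ shows that the pulled-back bundle data form an approximation satisfying (1.1).

**Step 4: curvature.** Suppose $E$ is stable, and let $H_j'\to H$ be the metrics from Theorem B. The Chern–Weil identity [Si, Proposition 3.4] gives
$$\int_{Y_j}|\mathbf F_{H_j'}^\perp|^2dV_j=\frac{4\pi^2}{r\,(n-2)!}\int_{Y_j}\nu_j^*\big(2rc_2(E)-(r-1)c_1(E)^2\big)\wedge\omega_j^{n-2}.$$
Represent the Chern classes by smooth forms on $X$. By (6.2) with $k=n-2$, the right side converges to the right side of (1.2). Fatou's lemma gives (1.2).

The same identity for $\det E$ expresses $\|\operatorname{tr}F_{H_j'}\|_{L^2}^2$ in terms of $\lambda_j^2\operatorname{vol}(Y_j)$ and $\int\nu_j^*c_1(E)^2\wedge\omega_j^{n-2}$. Both are bounded, so $\mathbf F_H\in L^2$. ∎

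**Existence of suitable currents.** Let $\varphi_{\min}$ be the upper envelope of the nonpositive $\vartheta$-plurisubharmonic functions. It is continuous on $\operatorname{Amp}(\alpha)$ [DT]. Normalize $\varphi_0\le\varphi_{\min}$.

On $\{y\le x\}$, the function $x+e^{y-x}$ is convex, is nondecreasing in both variables, and commutes with adding a common constant. Hence $\varphi_{\min}+e^{\varphi_0-\varphi_{\min}}$ is continuous and strictly $\vartheta$-plurisubharmonic on $\operatorname{Amp}(\alpha)$. Richberg's theorem gives a smooth strictly $\vartheta$-plurisubharmonic function there, within distance $1$ of it. This function is bounded above, so it extends to $X$, and it has minimal singularities.

## 7. Admissibility on non-Kähler varieties

The following inequality replaces Chern–Weil theory. It combines Donaldson's transgression formula [Do1] with a monotonicity argument.

**Lemma 7.1.** *Let $Y$ be a compact complex manifold of dimension $n\geq2$, with a Hermitian metric $\eta$ and a Gauduchon metric $\omega$. Put $\Theta=dd^c\eta^{n-2}$, and suppose $\Theta\le a\,\omega^{n-1}$ for a constant $a\ge0$. For any metrics $K$ and $H=Ke^s$ on a holomorphic vector bundle,*
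$$\int_Y(\operatorname{tr}F_H^2-\operatorname{tr}F_K^2)\wedge\eta^{n-2}\le2\int_Y\operatorname{tr}(s\,iF_K)\wedge\Theta+2a\int_Y\operatorname{tr}\big(s\,i(F_H-F_K)\big)\wedge\omega^{n-1}.$$

*Proof.* Let $F_t$ be the curvature of $Ke^{ts}$, and let $\partial_t$ be the $(1,0)$ part of its Chern connection. Then $\dot F_t=\bar\partial\partial_ts$. For a real $dd^c$-closed $(n-1,n-1)$-form $\Xi$, put
$$I_\Xi(t)=\int_Y\operatorname{tr}(s\,iF_t)\wedge\Xi.$$
The Bianchi identity gives $\frac d{dt}\operatorname{tr}F_t^2=2\bar\partial\partial\operatorname{tr}(sF_t)$. So the left side of the claimed inequality equals $2\int_0^1I_\Theta(t)\,dt$.

Since $\operatorname{tr}(s\,\partial_ts)=\frac12\partial\operatorname{tr}s^2$ and $dd^c\Xi=0$, integration by parts gives
$$I_\Xi'(t)=\int_Yi\operatorname{tr}(\partial_ts\wedge\bar\partial s)\wedge\Xi.$$
The endomorphism $s$ is self-adjoint for $Ke^{ts}$, so this is nonnegative whenever $\Xi\ge0$. Apply this to $a\omega^{n-1}-\Theta$ and to $\omega^{n-1}$. For $0\le t\le1$ we get
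$$I_\Theta(t)\le I_\Theta(0)+a\big(I_{\omega^{n-1}}(1)-I_{\omega^{n-1}}(0)\big).$$
Integrating in $t$ proves the lemma. ∎

### The setting of Theorem D

Let $X$ be a compact normal variety of dimension $n\ge2$ with a smooth Hermitian metric $\omega_X$. Let $\mathcal E$ be a reflexive sheaf, and let $U$ be the locus where $X$ is smooth and $\mathcal E$ is locally free. We may assume $U\ne X$.

As in [Pa], take a log resolution $\nu:Y\to X$ that is an isomorphism over $U$ and makes $E=\nu^*\mathcal E/\text{torsion}$ locally free. Fix a smooth metric $K$ on $E$. Let $\sigma_l$ be defining sections of the exceptional divisors $D_l$. Choose
$$\psi=\sum_la_l\log|\sigma_l|^2\le-1,\qquad a_l>0,$$
such that $(\omega_X+dd^c\psi)|_U$ extends to a Hermitian metric $\omega_Y$ on $Y$. Put $\eta_\varepsilon=\nu^*\omega_X+\varepsilon\omega_Y$.

We use the following results [Pa, Theorems A′, B and C].

**(P1)** There are Gauduchon metrics $\rho_\varepsilon^{1/(n-1)}\eta_\varepsilon$ with $1\le\rho_\varepsilon\le C$. Along a sequence $\varepsilon_j\to0$, they converge in $C^\infty_{\rm loc}(U)$ to the bounded Gauduchon metric $\omega$ conformal to $\omega_X$. Denote the metrics along this sequence by $\omega_j$, and put $\eta_j=\eta_{\varepsilon_j}$.

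**(P2)** The metrics $\eta_\varepsilon$ satisfy a uniform Sobolev inequality $W^{1,2}\subset L^{2\kappa}$ for some $\kappa>1$.

**(P3)** If $\mathcal E$ is $\omega$-stable, there is a metric $H$ on $E|_U$ with $\Phi(H)=\lambda\,\mathrm{Id}$ for a constant $\lambda$, and with $|\log K^{-1}H|\le C|\psi|$.

Theorem D asserts that $\int_U|F_H|_H^2\,dV<\infty$.

### Proof of Theorem D

**Step 1: $H$ is a limit of smooth solutions.** Lemma 6.1 applies to $(U,\omega)$. By dominated convergence and the Poincaré–Lelong formula,
$$\int_Udd^c\psi\wedge\omega^{n-1}=-2\pi\lim_j\sum_la_l\int_{D_l}\omega_j^{n-1}=0.$$
The limit vanishes because $\dim\nu(D_l)\le n-2$ and $\rho_\varepsilon\le C$. By Lemma 3.3(2), $\psi$ is negligible. Hence $H\sim K$.

Theorem A, applied to $(\det K/\det H)^{1/r}H$, shows that $(E|_U,K)$ is polystable. A decomposition over $U$ would extend to the reflexive sheaf $\mathcal E$, which is stable and hence indecomposable. So $(E|_U,K)$ is stable.

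We have $(1+|\Phi_j(K)|)dV_j\le C\omega_Y^n$. Thus the $(Y,\omega_j)$ form an approximation satisfying (1.1). Theorem B gives smooth metrics $H_j=Ke^{s_j}$ on $Y$, with $\Phi_j(H_j)=\lambda_j\mathrm{Id}$ and $\lambda_j$ bounded, that converge locally smoothly on $U$. By Theorem A and Lemma 3.3, the limit is a constant multiple of $H$.

**Step 2: $|s_j|\le C|\psi|$, uniformly in $j$.** Put $u_j=\log(\operatorname{tr}e^{s_j}+\operatorname{tr}e^{-s_j})$. Apply (2.3) to $E\oplus E^*$. Since $\omega_j\ge\omega_X$ on $U$,
$$P_ju_j\ge-|\lambda_j|-C_0\Lambda_j\omega_Y\ge-C-C_0P_j\psi.$$
The function $w_j=(u_j+C_0\psi)^+$ has compact support in $U$ and satisfies $P_jw_j\ge-C$ weakly. The Gauduchon condition gives
$$b\int w_j^{b-1}|\partial w_j|^2dV_j\le C\int w_j^b\,dV_j\qquad(b\ge1).$$
Moser iteration with (P1) and (P2) yields $\sup w_j\le C(1+\int w_j\,dV_j)$.

Choose a compact subset of $U$ whose complement has $\omega_j$-volume less than $1/(2C)$ for every $j$. On it, $w_j$ is uniformly bounded by Step 1. Absorbing the integral over the complement gives $\sup w_j\le C'$. This proves the claim, and in particular
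$$\int_Y|s_j|\,\omega_Y^n\le C.\tag{7.1}$$

**Step 3: the curvature bound.** We have
$$d\eta_j=(1+\varepsilon_j)\nu^*d\omega_X,\qquad dd^c\eta_j=(1+\varepsilon_j)\nu^*dd^c\omega_X.$$
These forms are uniformly bounded with respect to $\eta_j$, because $\eta_j\ge\nu^*\omega_X$ and $\omega_X$ is locally the restriction of a smooth ambient metric. Hence
$$-a\,\omega_j^{n-1}\le dd^c\eta_j^{n-2}\le a\,\omega_j^{n-1}$$
with $a$ independent of $j$.

Apply Lemma 7.1. Using $\Phi_j(H_j)=\lambda_j\mathrm{Id}$, $\omega_j\le C\omega_Y$ and (7.1), we obtain
$$\int_Y\operatorname{tr}F_{H_j}^2\wedge\eta_j^{n-2}\le C+C\int_Y|s_j|\,\omega_Y^n\le C'.$$
Finally, for any Hermitian metric $\eta$ and any Chern curvature $F$, there is the pointwise identity
$$\operatorname{tr}F^2\wedge\frac{\eta^{n-2}}{(n-2)!}=\big(|F|_\eta^2-|\Lambda_\eta F|^2\big)\frac{\eta^n}{n!}.$$
By (P1), $\Lambda_{\eta_j}F_{H_j}$ is uniformly bounded. So $F_{H_j}$ is uniformly bounded in $L^2(\eta_j)$, and therefore in $L^2(\omega_j)$. Fatou's lemma gives $F_H\in L^2(U,\omega)$. ∎
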